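# Boosting attains the minimax rate over bounded variation, up to logarithms: decision stumps and iterative isotonic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that least-squares gradient boosting with greedily chosen stumps, stopped by an explicit rule, estimates additive functions of bounded variation at the minimax rate $n^{-2/3}$, up to a power of $\log n$. This holds for every learning rate in $(0,1]$ and for dependent covariates, with no penalty and no refitting. It gives a positive answer, for depth one and up to logarithms, to a question of Ki and Guntuboyina about the XGBoost algorithm. We also determine, up to absolute constants, the worst-case risk of iterative isotonic regression as a function of the number of iterations. This solves the problem left open by Guyader, Hengartner, Jégou and Matzner-Løber. The best rate of that algorithm is exactly $(\log n/n)^{2/3}$.

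## 1. Introduction

### 1.1 Previous results

Iterative isotonic regression (IIR) estimates a function of bounded variation by alternating increasing and decreasing least-squares fits. Guyader, Hengartner, Jégou and Matzner-Løber [9] proved that it is consistent along some unspecified sequence of iteration numbers. They left open the rate of convergence, both with and without noise. IIR is a boosting algorithm with a monotone base learner [10], so their problem is part of a broader one: *can early stopping alone make nonlinear boosting statistically optimal?*

Bounded variation is the natural test. The minimax squared risk is of order $n^{-2/3}$, while linear estimators cannot beat $n^{-1/2}$ [7]. Explicit total variation penalties attain $n^{-2/3}$ [14]. For boosting, the following was known.

- With a linear learner such as a smoothing spline, boosting is minimax over Sobolev classes [5].
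- With greedy learners, boosting is consistent, with rate bounds that fall short of $n^{-2/3}$ [4, 19]. Better guarantees are known for modified algorithms that rescale, refit or penalize earlier terms [2, 16].
- In one dimension, in the limit of zero learning rate, stump boosting follows the lasso path [11].
- For general dictionaries, unmodified greedy fitting is suboptimal even without noise: its worst-case convergence exponent is about $0.182$ instead of $1/2$ [13]. A recent risk bound for the boosting flow [17] is conditional on an $\ell_1$ bound for the iterates.
- Ki and Guntuboyina [12] proved near-minimax rates for a constrained least-squares estimator over sums of trees. They asked whether the XGBoost algorithm itself attains such rates. For depth one, their class consists of the additive functions of bounded variation.

To our knowledge, the exponent $2/3$ had not been established for stump boosting with a fixed learning rate, even in one dimension, and no rate was known for IIR.

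### 1.2 Boosting in additive models

Let $(X_i,Y_i)_{i\le n}$ be i.i.d., with $X\in\mathbb R^d$ and
$$Y=f(X)+\varepsilon,\qquad f(x)=\sum_{l=1}^d f_l(x_l),\qquad \sum_l \mathrm{TV}(f_l)\le V,\qquad \mathbb E[e^{s\varepsilon}\mid X]\le e^{\sigma^2s^2/2}\quad(s\in\mathbb R).$$
The coordinates of $X$ have continuous laws. The algorithms use only ranks, so we may take each coordinate uniform on $[0,1]$. On this scale we assume:

**(A)** $X$ has a density at least $p_0>0$ on $[0,1]^d$, and its bivariate marginal densities are Hölder with exponent $\alpha\in(0,1]$.

For $d=1$ this always holds, with $\alpha=1$. We write $\langle a,b\rangle=n^{-1}\sum_i a_ib_i$ and $\|\cdot\|$ for the empirical inner product and norm. A subscript $X$ denotes their population versions. Put $L=\log n$ and $\tau=n^{-2/3}$.

Cut each coordinate into $B=\lceil n^{2/3}\rceil$ quantile bins, with cuts at the order statistics of ranks $\lfloor bn/B\rfloor$, $1\le b<B$. We consider two base classes. Both consist of functions of a single coordinate that are constant on its bins:

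- **stumps**, which have at most one jump;
- **monotone functions**, increasing or decreasing.

**Algorithm.** Fix a learning rate $\nu\in(0,1]$ and start from $\hat f_0=\bar Y$. Let $g_j$ be a least-squares fit to the residual $e_j=Y-\hat f_j$ from the base class, and set $\hat f_{j+1}=\hat f_j+\nu g_j$. Stop at the first time $T$ at which no stump lowers $\|e_T\|^2$ by more than $\tau^2$.

With stumps this is Friedman's gradient boosting [8]. It is also XGBoost [6] with squared loss, depth one, quantile bins and no leaf penalties, where the stopping rule is the minimum-split-gain parameter. With monotone functions it is a greedy additive version of IIR. Stopping is essential, since the fully fitted binned model has variance of order $n^{-1/3}$.

**Theorem 1.** *There are an absolute constant $C$ and an integer $n_0$, depending only on $d,V,\sigma$ and the constants in (A), such that the following holds for $n\ge n_0$. With probability at least $1-1/n$, for all $\nu\in(0,1]$,*
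$$\|\hat f_T-f\|_X^2\le n^{-2/3}\Lambda_n,\qquad T\le \nu^{-1}n^{2/3}\Lambda_n .$$
*Here $\Lambda_n=(\log n)^{C/\alpha}$ for stumps, and $\Lambda_n=(\log n)^{(C/\alpha)\log\log n}=n^{o(1)}$ for monotone functions. For $d=1$ the same holds without binning, with all $n-1$ cuts allowed.*

The algorithm does not need to know $V$, $\sigma$ or $\alpha$. We have not optimized $C$ or $n_0$, and the proof gives large values. Deeper trees, and unbinned splits for $d\ge2$, remain open.

The main difficulty is to bound the $\ell_1$ length of the boosting path. A maximum principle shows that, after a coarse part is removed, the boosting residual is controlled by a lasso residual. As a result, the path length grows by at most a constant factor (for stumps) during each of $O(\log\log n)$ stages.

### 1.3 The exact risk of IIR

Let $y=f+\varepsilon\in\mathbb R^n$, $n\ge2$, with $f$ deterministic and with independent $\varepsilon_i$ satisfying $\mathbb Ee^{s\varepsilon_i}\le e^{\sigma^2s^2/2}$. Let iso and anti be the projections onto nondecreasing and nonincreasing vectors. IIR is defined by $\hat b_0=0$ and
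$$\hat u_k=\mathrm{iso}(y-\hat b_{k-1}),\qquad \hat b_k=\mathrm{anti}(y-\hat u_k),\qquad \hat r_k=\hat u_k+\hat b_k .$$
Put $\delta(M)=\frac Mn\log\frac{en}M$ for $1\le M\le n$, and $\delta(M)=1$ for $M>n$. Let
$$\mathcal R_k=\sup_{\mathrm{TV}(f)\le V}\mathbb E\|\hat r_k-f\|^2 .$$

**Theorem 2.** *There are absolute constants $c,C>0$ such that the following hold for all $k\ge1$.*

*(a) For any probability measure $\mu$ on $[0,1]$, the iteration applied in $L^2(\mu)$ to a function $f$ has error at most $\mathrm{TV}(f)/(2\sqrt k)$ after $k$ steps.*

*(b) $\mathcal R_k\le C\big(V^2/k+\sigma^2\delta(\sqrt k)\big)$.*

*(c) If $\varepsilon_i\sim N(0,\sigma^2)$, then $\mathcal R_k\ge c\sigma^2\delta(\sqrt k)$. If moreover $k\le cn^2$, then $\mathcal R_k\ge c\big(V^2/k+\sigma^2\delta(\sqrt k)\big)$.*

Taking $\sigma=0$ in (c) shows that the order in (a) is sharp. For Gaussian noise and fixed $V,\sigma>0$, there are two further consequences.

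- $\mathcal R_{k_n}\to0$ if and only if $k_n\to\infty$ and $k_n/n^2\to0$.
- $\inf_k\mathcal R_k\asymp(\log n/n)^{2/3}$, attained at $k\asymp(n/\log n)^{2/3}$. So IIR misses the minimax rate by exactly the factor $(\log n)^{2/3}$.

In the random-design setting of [9], $\hat r_k$ is extended as a step function on $n$ cells, each containing one design point. If $\omega$ is the largest probability of a cell, then
$$\|\hat r_k-f\|_X^2\le2n\omega\|\hat r_k-f\|^2+2\omega V^2,\qquad \mathbb E\omega\le CL/n .$$
Applying (b) conditionally on the design, with the same $k$, gives $\mathbb E\|\hat r_k-f\|_X^2=O(n^{-2/3}L^{5/3})$ under the hypotheses of [9].

## 2. The geometry of one coordinate

Fix a coordinate and order the observations along it. Let $\mathcal T\subset\{1/n,\dots,1-1/n\}$ be the set of allowed cuts, written as rank divided by $n$. For $t\in\mathcal T$ define the centered unit vector
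$$\psi_t(i)=\frac{\mathbf 1\{i\le nt\}-t}{w(t)},\qquad w(t)=\sqrt{t(1-t)} .$$
These vectors form a basis of the space $H$ of centered vectors that are constant on bins. Define
$$J(e)=\max_{t\in\mathcal T}|\langle e,\psi_t\rangle|,\qquad N\Big(\sum_t\beta_t\psi_t\Big)=\sum_t|\beta_t| .$$
For $v\in H$ we have $|\langle e,v\rangle|\le J(e)N(v)$ and $\|v\|\le N(v)\le\mathrm{TV}(v)/2$.

For centered $e$, let $\mathcal Ie(t)=n^{-1}\sum_{i\le nt}e_i$ on $\mathcal T\cup\{0,1\}$, interpolated linearly. Then $\langle e,\psi_t\rangle=\mathcal Ie(t)/w(t)$. If $v=\sum\beta_t\psi_t$, the slope of $\mathcal Iv$ drops by $\beta_t/w(t)$ at $t$.

When several coordinates are present, we add a subscript $l$ and set $J=\max_lJ_l$. All residuals $e_j$ are centered, and $T$ is the first $j$ with $J(e_j)\le\tau$.

Call $u=\sum\gamma_t\psi_t$ **admissible for $e$** if:

- whenever $\gamma_t>0$, some concave majorant of $\mathcal Ie$ touches it at $t$;
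- whenever $\gamma_t<0$, some convex minorant of $\mathcal Ie$ touches it at $t$.

With $\ell(t)=\log\frac t{1-t}\in[-L,L]$, direct computation gives
$$\langle\psi_s,\psi_t\rangle=e^{-|\ell(s)-\ell(t)|/2}.\tag{1}$$

**Lemma 3.** *Each step $u_j=\nu g_j$ lies in some $H_l$ and is admissible for $e_j$ in that coordinate. Moreover,*
$$\langle e_j,u_j\rangle\ge\|u_j\|\max\{\|u_j\|,J(e_j)\},\qquad \|u_j\|\ge\nu J(e_j),\qquad N(u_j)\le\kappa\|u_j\|,$$
*where $\kappa=1$ for stumps and $\kappa=3\sqrt L$ for monotone functions.*

*Proof.* Both classes contain all stumps and are closed under scaling and adding constants. Hence $g_j$ is centered, $\langle e_j,g_j\rangle=\|g_j\|^2$ and $\|g_j\|\ge J(e_j)$. This gives the first two inequalities.

For a stump, the majorant $J(e_j)w$ or the minorant $-J(e_j)w$ proves admissibility, and $N(u_j)=\|u_j\|$.

A decreasing fit is the slope of the least concave majorant of $\mathcal Ie_j$ [1], so it jumps only at contact points. Increasing fits are symmetric. The coefficients of a monotone $u$ have one sign. Split $[-L,L]$ into at most $2L+1$ intervals of length at most one. Then (1) and Cauchy–Schwarz give $\|u\|^2\ge e^{-1/2}N(u)^2/(2L+1)$. ∎

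For $M\ge1$, choose a maximal set $S\subset\mathcal T$ whose $\ell$-values are at least $1/M$ apart. It cuts $[0,1]$ into *cells*. Let $P$ be the orthogonal projection onto $\mathrm{span}\{\psi_s:s\in S\}$. On centered vectors, $P$ averages over cells. Let $\Pi$ be the orthogonal projection onto
$$F=\{v\in H:\langle v,\psi_s\rangle=0\text{ for all }s\in S\}.$$

**Lemma 4.** *For $t\in\mathcal T$ and centered $e$,*
$$|S|\le3ML,\qquad \|\Pi\psi_t\|^2\le1/M,\qquad J(\Pi e)\le2J(e),\qquad N(Pe)\le5M\sqrt L\,\|e\| .$$

*Proof.* The first bound follows from separation. The second follows from maximality and (1).

The function $\mathcal IPe$ interpolates $\mathcal Ie$ linearly between the points of $S\cup\{0,1\}$. Since $w$ is concave, $J(Pe)\le J(e)$. The third bound follows because $\langle\Pi e,\psi_t\rangle=\langle e-Pe,\psi_t\rangle$.

For the last bound, note that $dt/d\ell=w^2$ and $|d\log w^2/d\ell|\le1$. So the two cells $I,I'$ adjacent to $s\in S$ have length at least $w(s)^2/(2M)$. Write $v=Pe=\sum\beta_s\psi_s$, with value $v_I$ on $I$. Then
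$$\beta_s^2=w(s)^2(v_I-v_{I'})^2\le4M\big(|I|v_I^2+|I'|v_{I'}^2\big).$$
Hence $\sum\beta_s^2\le8M\|v\|^2$, and Cauchy–Schwarz finishes the proof. ∎

The next lemma is a stable form of the monotonicity behind [11]. Its proof uses the taut-string picture of [14].

**Lemma 5 (maximum principle).** *Let $a_t^-\le0\le a_t^+$ and*
$$D=\{\zeta\in F:\ a_t^-\le\langle\zeta,\psi_t\rangle\le a_t^+\text{ for }t\in\mathcal T\setminus S\}.$$
*Suppose that $u$ is admissible for $e$, that $q\in F$, and that $J(\Pi e-q)\le\eta$. Then the projection $\zeta$ of $q$ onto $D$ satisfies $\langle\zeta,u\rangle\ge-2\eta N(u)$.*

*Proof.* Put $\tilde e=Pe+q$, so that $|\mathcal I\tilde e-\mathcal Ie|\le\eta w$ on $\mathcal T$. Write $v=\tilde e-\zeta=\sum\beta_t\psi_t$.

Since $\zeta$ is also the projection of $\tilde e$ onto $D$, it maximizes $\sum_t\beta_t\langle\zeta',\psi_t\rangle$ over $\zeta'\in D$. The numbers $\langle\zeta',\psi_t\rangle$ are free coordinates on $H$, and $D$ is a box in these coordinates. Therefore $\beta_t>0$ implies $\langle\zeta,\psi_t\rangle\ge0$.

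Suppose $u$ has a positive coefficient at $t^*$, and let $G\ge\mathcal Ie$ be concave with equality at $t^*$. At $0$, at $1$, and at every $t$ with $\beta_t>0$, we have
$$\mathcal Iv\le\mathcal I\tilde e\le G+\eta w .$$
Between consecutive such points $\mathcal Iv$ is convex, while $G+\eta w$ is concave. So $\mathcal Iv\le G+\eta w$ everywhere. In particular,
$$\mathcal I\zeta(t^*)=\mathcal I\tilde e(t^*)-\mathcal Iv(t^*)\ge-2\eta w(t^*),$$
that is, $\langle\zeta,\psi_{t^*}\rangle\ge-2\eta$. By symmetry, $\langle\zeta,\psi_{t^*}\rangle\le2\eta$ at each negative coefficient. Sum over the coefficients of $u$. ∎

**Lemma 6 (comparison with the lasso).** *Let $h\in H$, $q_0=\Pi h$, and $q_{j+1}=q_j-\Pi u_j$ for $j<m$. Suppose each $u_j$ is admissible for some $e_j$ with $J(\Pi e_j-q_j)\le\eta$. Let $\zeta_\mu$ be the projection of $q_0$ onto $\mathcal B_\mu=\{\zeta\in F:J(\zeta)\le\mu\}$. If $J(q_m)\le\mu$, then*
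$$\|q_m\|^2\le2\|\zeta_\mu\|^2+\sum_{j<m}\Big(4\eta N(u_j)+\frac{N(u_j)^2}M\Big).\tag{2}$$
*Also, for every $\mu_0>0$,*
$$\sum_{\mu\in\mu_02^{\mathbb Z}}\|\zeta_\mu\|^2/\mu\le4N(h).\tag{3}$$

*Proof.* The set $D=\mathcal B_\mu-\zeta_\mu$ has the form required in Lemma 5. Define
$$\Phi(q)=\|q\|^2-\mathrm{dist}(q,D)^2=\max_{\zeta\in D}\{2\langle q,\zeta\rangle-\|\zeta\|^2\}.$$
The squared distance is convex, with gradient $2(q-\mathrm{Proj}_Dq)$. By Lemmas 4 and 5,
$$\Phi(q_{j+1})-\Phi(q_j)\le-2\langle\mathrm{Proj}_Dq_j,u_j\rangle+\|\Pi u_j\|^2\le4\eta N(u_j)+N(u_j)^2/M .$$
For $\zeta\in D$ we have $\langle q_0-\zeta_\mu,\zeta\rangle\le0$, so $\Phi(q_0)\le\|\zeta_\mu\|^2$. Since $q_m-\zeta_\mu\in D$, we also have $\Phi(q_m)\ge\|q_m\|^2-\|\zeta_\mu\|^2$. This proves (2).

For (3), let $\varphi(\mu)=\max_{\xi\in\mathcal B_1}\{2\langle h,\xi\rangle-\mu\|\xi\|^2\}$. It takes values in $[0,2N(h)]$, and the maximizer is $\zeta_\mu/\mu$. Using this point as a competitor at $\mu/2$ gives $\varphi(\mu/2)-\varphi(\mu)\ge\|\zeta_\mu\|^2/(2\mu)$. The sum telescopes. ∎

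## 3. A deterministic bound on the boosting path

We use two conditions on the design, required for all $v_l\in H_l$.

**(D1)** $\sum_l\|v_l\|\le L^4\|\sum_lv_l\|$.

**(D2)** For $m\ne l$ and $1\le M\le n^{1/3}$,
$$J_l(\Pi_lv_m)\le L^4\big(M^{-1-\alpha}+n^{-1/6}M^{-1/2}\big)\|v_m\| .$$

Both hold trivially when $d=1$.

**Proposition 7.** *Assume (D1) and (D2). Suppose $e_0=z+\sum_lh_{0,l}$, where $h_{0,l}\in H_l$, $J(z)\le\tau/L$ and $\sum_lN(h_{0,l})\le L^8$. Then, for $n\ge n_0(\alpha)$, both $\|e_T-z\|^2/\tau$ and $\nu\tau T$ are at most $(3\kappa)^{(C/\alpha)\log L}$, with $C$ absolute.*

We first set up notation. Put $c_j=N(u_j)$ and $\lambda_j=J(e_j)$, and let $T(\lambda)$ be the first $j$ with $\lambda_j\le\lambda$. Let $h_{j,l}$ be $h_{0,l}$ minus the steps taken in coordinate $l$ before time $j$. Then
$$h_j:=\sum_lh_{j,l}=e_j-z,\qquad \sum_lN(h_{j,l})\le A_j:=L^8+\sum_{i<j}c_i .$$

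For $j<T$ and large $n$, Lemma 3 gives $2|\langle z,u_j\rangle|\le2\kappa\tau\|u_j\|/L\le\frac12\langle e_j,u_j\rangle$. Hence
$$\|h_j\|^2-\|h_{j+1}\|^2\ge\tfrac12\langle e_j,u_j\rangle\ge\max\Big\{\frac{\lambda_jc_j}{2\kappa},\frac{c_j^2}{2\kappa^2}\Big\}.\tag{4}$$
Since $c_j\ge\nu\tau$ for $j<T$, the time $T$ is finite. The inequality $\|h_j\|^2\le J(h_j)A_j$ gives
$$\|h_{T(\lambda)}\|^2\le2\lambda A_{T(\lambda)}\qquad(\lambda\ge\tau).\tag{5}$$

**Lemma 8 (one stage).** *Let $\lambda\ge\tau$ and $A\ge A_{T(\lambda)}$. Put $x=\lambda/A$ and $R=\min(1/x,x/\tau)^{\alpha/10}$. If $R\ge L^9$ and $n$ is large, then $\lambda':=\lambda/R\ge\tau$ and $A_{T(\lambda')}\le140\kappa A$.*

*Proof.* We have $\lambda\ge x\ge R^{10}\tau$, so $\lambda'\ge\tau$. Put $j_0=T(\lambda)$, $j_1=T(\lambda')$ and $A'=\max(A,A_{j_1})$. By (4) and (5),
$$\|h_j\|\le\sqrt{2x}\,A\quad(j_0\le j\le j_1),\qquad\sum_{j_0\le j<j_1}c_j^2\le4\kappa^2\lambda A .\tag{6}$$
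Use the grid with $M=x^{-1/2}/R$, so that $R^4\le M\le n^{1/3}$. Write $q_{j,l}=\Pi_lh_{j,l}$.

*Step 1: the other coordinates and the coarse parts are small.* For $j_0\le j\le j_1$, conditions (D1), (D2) and (6) give
$$J_l\Big(\Pi_l\sum_{m\ne l}h_{j,m}\Big)\le\sqrt2L^8\lambda\big(x^{\alpha/2}R^{1+\alpha}+(\tau/x)^{1/4}R^{1/2}\big)\le\frac{3L^8\lambda}{R^2}\le\frac{3\lambda'}L .\tag{7}$$
Here we used $x^{\alpha/2}\le R^{-5}$ and $(\tau/x)^{1/4}\le R^{-5/2}$. Since $J_l(\Pi_lz)\le2\tau/L$, it follows that
$$J_l(\Pi_le_j-q_{j,l})\le\eta:=5\lambda'/L .\tag{8}$$
By Lemma 4, (D1) and (6),
$$\sum_lN(P_lh_{j,l})\le5ML^{9/2}\sqrt{2x}\,A\le8A/L^4 .\tag{9}$$

*Step 2: the energy at each correlation level.* Consider the levels $\mu\in\{\lambda,\lambda/2,\dots\}$ with $\mu>\lambda'$. There are at most $L$ of them, because $R\le n^{1/30}$. They satisfy $\sum1/\mu\le2/\lambda'$.

Fix a level, and let $j$ be the first time in $[j_0,j_1)$ with $\lambda_j\in(\mu/2,\mu]$, if there is one. Then $J(h_j)\le2\mu$. By (7) and (9),
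$$\|h_j\|^2=\sum_l\langle h_j,P_lh_{j,l}\rangle+\sum_l\langle\Pi_lh_j,h_{j,l}\rangle\le\frac{16\mu A}{L^4}+\sum_l\|q_{j,l}\|^2+\eta A' .$$
By (8), $J_l(q_{j,l})\le2\mu+\eta\le4\mu$. Also by (8), Lemma 6 applies to the steps taken in coordinate $l$ from time $j_0$ on, with $h=h_{j_0,l}$. Write $\zeta_{l,\mu}$ for the corresponding projections. Using (2), (6) and $4\kappa^2\lambda/M\le\lambda'/L$, we obtain
$$\|h_j\|^2\le2\sum_l\|\zeta_{l,4\mu}\|^2+\frac{16\mu A}{L^4}+\frac{26\lambda'A'}L .\tag{10}$$

*Step 3: summation.* By (4), the steps $i\in[j_0,j_1)$ with $\lambda_i\in(\mu/2,\mu]$ have total length $\sum c_i\le4\kappa\|h_j\|^2/\mu$. Those with $\lambda_i>\lambda$ have total length at most $4\kappa A$. Neither bound requires $\lambda_i$ to be monotone. Sum over the levels, using (10) and (3):
$$A'\le A+4\kappa A+4\kappa\Big(32A+\frac{16A}{L^3}+\frac{52A'}L\Big).$$
Since $\kappa/L\to0$, this gives $A'\le140\kappa A$ for large $n$. ∎

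*Proof of Proposition 7.* Put $a=90/\alpha$. Start from $\lambda^{(0)}=2L^8$, for which $T(\lambda^{(0)})=0$, and from $A^{(0)}=2L^{8+a}$. With $x_i=\lambda^{(i)}/A^{(i)}$ and $R_i$ as in Lemma 8, set
$$\lambda^{(i+1)}=\lambda^{(i)}/R_i,\qquad A^{(i+1)}=140\kappa A^{(i)} .$$
Stop at the first index $m$ with $x_m<\tau L^a$. For $i<m$ we have $\tau L^a\le x_i\le L^{-a}$, so $R_i\ge L^9$ and the lemma applies.

While $x_i\ge\sqrt\tau$, each stage multiplies $\log(1/x_i)$ by at least $1+\alpha/10$. Afterwards, each stage multiplies $\log(x_i/\tau)$ by at most $1-\alpha/10$. Both logarithms lie in $[1,L]$ for $i<m$. Hence $m\le(C/\alpha)\log L$.

Since $\lambda^{(m)}\ge\tau$, inequalities (4) and (5) give
$$\|h_T\|^2\le\|h_{T(\lambda^{(m)})}\|^2\le2x_m(A^{(m)})^2\le8\tau L^{16+3a}(140\kappa)^{2m}.$$
Finally, by (4),
$$\nu\tau T\le A_T\le A^{(m)}+2\kappa\|h_{T(\lambda^{(m)})}\|^2/\tau .\qquad∎$$

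## 4. Proof of Theorem 1

In this section $C$ may depend on $d,V,\sigma$ and the constants in (A), and $n$ is large. We identify elements of $H_l$ with step functions of $x_l$.

**Lemma 9.** *With probability at least $1-n^{-2}$, conditions (D1) and (D2) hold, every bin has length at most $3/B$, and $\|g\|_X\le C\|g\|$ for all $g\in\mathbb R+\sum_lH_l$.*

*Proof.* We use the matrix Chernoff inequality [18] in the following form. Let $W$ be a fixed finite-dimensional function space on which $\|g\|_\infty^2\le\rho\|g\|_X^2$, and let $0<\theta<1$. Then, outside an event of probability $2\dim(W)e^{-n\theta^2/(3\rho)}$,
$$|\langle g,g'\rangle-\langle g,g'\rangle_X|\le\theta\|g\|_X\|g'\|_X\qquad(g,g'\in W).\tag{11}$$

*Fixed partitions.* Let $W_K$ be the additive functions whose components are constant on $K$ equal intervals. The lower bound on the density allows $\rho=(d+1)K/p_0$. Let $K_1$ be the largest power of two not exceeding $n/L^2$. With probability at least $1-n^{-2}$, inequality (11) holds on $W_K$ with $\theta=C\sqrt{KL/n}$ for every power of two $K\le K_1$. We work on this event.

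Each of these intervals then has empirical mass between $1/(2K)$ and $2/K$. Taking $K=K_1$ shows that every quantile bin has length between $1/(3B)$ and $3/B$.

*Passing to the random bins.* Let $g$ be a function of one coordinate that is constant on bins. Let $g^K$ be its average over the $K$ equal intervals, and let $K_0$ be the smallest power of two that is at least $4B$. For $K_0\le K\le K_1$, each interval contains at most one jump of $g$. The squared jumps sum to at most $12B\|g\|_X^2$. So both norms of $g-g^K$ are at most $C\sqrt{B/K}\,\|g\|_X$.

Decompose
$$g=g^{K_0}+\sum_{K_0<K\le K_1}(g^K-g^{K/2})+(g-g^{K_1}),$$
and do the same for a second such function $g'$, possibly of another coordinate. Apply (11) to each of the $O(L^2)$ pairs of pieces, using the finer of the two spaces. Each pair contributes at most $C\sqrt{BL/n}\,\|g\|_X\|g'\|_X$. By Cauchy–Schwarz, the terms involving the last remainders contribute at most $CL\sqrt{B/n}\,\|g\|_X\|g'\|_X$. Therefore
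$$|\langle g,g'\rangle-\langle g,g'\rangle_X|\le\epsilon\|g\|_X\|g'\|_X,\qquad\epsilon:=L^3n^{-1/6}.\tag{12}$$

*Condition (D1).* For $v_l\in H_l$, taking $g'=1$ gives $|\int v_l|\le\epsilon\|v_l\|_X$. Hence $\|\sum v_l\|_X^2\ge p_0(1-\epsilon^2)\sum\|v_l\|_X^2$. By (12),
$$\Big\|\sum_l v_l\Big\|^2\ge\frac{p_0}2\sum_l\|v_l\|_X^2,\qquad \tfrac12\|v_l\|_X\le\|v_l\|\le2\|v_l\|_X .$$
This proves (D1) and the norm comparison.

*Condition (D2).* The function $\phi=\Pi_l\psi_{l,t}\in H_l$ vanishes outside one cell. Every point of $[0,1]$ is within $2/B$ of $\mathcal T$, and every point of $\mathcal T$ is within $1/(4M)$ of $S$. So this cell contains $O(B/M)$ bins, and its length on the $x_l$-axis is $O(1/M)$.

The function $\chi(x)=\int v_m(x')p_{lm}(x,x')\,dx'$, where $p_{lm}$ is the bivariate density, is bounded by $C\|v_m\|_X$. It oscillates by at most $CM^{-\alpha}\|v_m\|_X$ on the cell. Thus
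$$|\langle v_m,\phi\rangle_X|=\Big|\int\phi\chi\Big|\le C\|v_m\|_X\Big(\Big|\int\phi\Big|+M^{-\alpha}\int|\phi|\Big)\le C\|v_m\|_X\|\phi\|_X\big(\epsilon+M^{-\alpha-1/2}\big).$$
Since $\|\phi\|\le M^{-1/2}$, this and (12) give (D2). ∎

*Proof of Theorem 1.* Replace each $f_l$, on each bin, by one of its values on that bin. Call the result $f^\circ=\sum f_l^\circ$. Every bin has empirical and population mass at most $3/B$. So both squared norms of $f-f^\circ$ are at most $C\tau$. Write $Y-f^\circ=\bar m+\xi$, with $\bar m$ constant and $\xi$ centered.

*Bounding the noise.* Take the grids with $M=n^{1/3}L^4$. Let $Q$ be the orthogonal projection onto the span of the grid stumps of all coordinates. Its rank is at most $3dML$, and $\|\psi_{l,t}-Q\psi_{l,t}\|\le M^{-1/2}$ by Lemma 4.

Condition on the design and apply a union bound. With probability at least $1-n^{-2}$, the inequality $|\langle\varepsilon,a\rangle|\le C\|a\|\sqrt{L/n}$ holds for the constant vector, for an orthonormal basis of the range of $Q$, and for all the vectors $\psi_{l,t}-Q\psi_{l,t}$. Then $\bar m^2\le C\tau$, and for all $v=\sum v_l$ with $v_l\in H_l$,
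$$\langle\xi,v\rangle\le\rho\|v\|+\frac\tau{2L}\sum_lN(v_l),\qquad\rho^2=C\tau L^6 .\tag{13}$$

*Splitting the noise.* Let $(v_l)$ minimize $\frac12\|\xi-\sum v_l\|^2+\frac\tau L\sum N(v_l)$. Put $v=\sum v_l$ and $z=\xi-v$. The optimality conditions give $J(z)\le\tau/L$ and $\langle z,v\rangle=\frac\tau L\sum N(v_l)$. With (13), this yields
$$\|v\|^2+\frac\tau{2L}\sum_lN(v_l)\le\rho\|v\| .$$
So $\|v\|\le\rho$ and $\sum N(v_l)\le CL^7$.

*Conclusion.* Proposition 7 applies, with $h_{0,l}$ equal to $v_l$ plus the centered version of $f_l^\circ$. It gives the bound on $T$. On the sample,
$$\hat f_T-f^\circ=\bar m+v-(e_T-z).$$
The left side belongs to $\mathbb R+\sum H_l$. Lemma 9 therefore gives
$$\|\hat f_T-f\|_X^2\le C\big(\tau L^6+\|e_T-z\|^2\big),$$
and the theorem follows from Proposition 7.

For $d=1$ without binning, (D1) and (D2) are trivial. With probability at least $1-n^{-2}$, all spacings are at most $CL/n$. This gives $\|g\|_X^2\le CL\|g\|^2$ in place of Lemma 9, and the rest of the proof is unchanged. ∎

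## 5. Proof of Theorem 2

All constants in this section are absolute. The first lemma is the standard proximal-gradient inequality [3], specialized to alternating projections. See [15] for the statistical use of such inequalities.

**Lemma 10.** *For every nondecreasing $u$ and nonincreasing $b$, in $\mathbb R^n$ or in $L^2(\mu)$,*
$$\|y-\hat r_k\|^2+\|\hat b_k-b\|^2/k\le\|y-u-b\|^2+\|b\|^2/k .\tag{14}$$

*Proof.* Put $e_j=y-\hat r_j$, $e=y-u-b$ and $\Delta=\hat b_j-\hat b_{j-1}$. The two projections satisfy
$$\langle e_j+\Delta,u-\hat u_j\rangle\le0,\qquad\langle e_j,b-\hat b_j\rangle\le0 .$$
Since $u-\hat u_j=(e_j-e)+(\hat b_j-b)$, adding them gives $\langle e_j+\Delta,e_j-e\rangle+\langle\Delta,\hat b_j-b\rangle\le0$. Equivalently,
$$\|e_j\|^2-\|e\|^2+\|e_j-e+\Delta\|^2\le\|\hat b_{j-1}-b\|^2-\|\hat b_j-b\|^2 .$$
Sum over $j\le k$ and use that $\|e_j\|$ is nonincreasing. ∎

**Proof of (a).** Take $y=f$, and let $f=u+b$ be the Jordan decomposition with $b$ centered. Then $\|b\|\le\mathrm{TV}(f)/2$, and (14) applies. ∎

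The next lemma uses level-dependent Haar thresholding, in the spirit of [7].

**Lemma 11.** *For every $M\ge1$ there is a decomposition $\varepsilon=v+z$ such that*
$$\mathbb E\|v\|^2\le C\sigma^2\delta(M),\qquad|\langle z,p\rangle|\le C\sigma\frac{\sqrt{\delta(M)}}M\|p\|\quad\text{for all monotone }p .$$

*Proof.* If $M\ge n$, take $z=0$. Otherwise, bisect $\{1,\dots,n\}$ recursively into halves whose sizes differ by at most one. Generation $g<\log_2n$ consists of $2^g$ intervals of size $\lfloor n2^{-g}\rfloor$ or $\lceil n2^{-g}\rceil$. Each interval $I$ with $|I|\ge2$ carries a Haar vector $\chi_I$ of Euclidean length one, with entries bounded by $2|I|^{-1/2}$. Let $\varepsilon_I=\sum_i\varepsilon_i\chi_I(i)$, which is $\sigma$-subgaussian. Let $r(I)\ge1$ be the rank of $I$ in its generation, counted from the nearer end.

Set $z=\sum_{r(I)>2M}z_I\chi_I$, where $z_I$ is $\varepsilon_I$ clipped at $\pm\sigma(r(I)/M)^{1/4}$. Then
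$$\mathbb E(\varepsilon_I-z_I)^2\le C\sigma^2e^{-\sqrt{r(I)/M}/2}.$$
So generation $g$ contributes at most $C\sigma^2\min(2^g,M)$ to $n\,\mathbb E\|v\|^2$. The constant direction contributes at most $\sigma^2$. Summing proves the first bound.

Let $Z_i=z_1+\dots+z_i$ and $D_i=\min(i,n-i)$. Only intervals containing both $i$ and $i+1$ contribute to $Z_i$, and there is at most one per generation. A contributing interval satisfies $r(I)|I|\le4D_i$, and hence $|I|\le2D_i/M$. Its contribution is at most $|z_I||I|^{1/2}\le\sigma(4D_i|I|/M)^{1/4}$. Summing the geometric series gives $|Z_i|\le C\sigma\sqrt{D_i/M}$. Also $Z_i=0$ when $D_i<M$.

Thus $|Z_i|\le C\sigma a_i/\sqrt M$, where $a_i=\min(\sqrt{D_i},D_i/\sqrt M)$. For monotone $p$, summation by parts twice gives
$$\Big|\sum_iz_ip_i\Big|\le\frac{C\sigma}{\sqrt M}\Big|\sum_ia_i(p_{i+1}-p_i)\Big|=\frac{C\sigma}{\sqrt M}\Big|\sum_i(a_i-a_{i-1})p_i\Big| .$$
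Since $\sum_i(a_i-a_{i-1})^2\le C\log(en/M)$, Cauchy–Schwarz proves the second bound. ∎

**Proof of (b).** Put $s=\sigma^2\delta(\sqrt k)$. Let $g=u+b$, with $u$ nondecreasing and $b$ nonincreasing. Expanding (14) gives
$$\|\hat r_k-f\|^2+\|\hat b_k-b\|^2/k\le\|g-f\|^2+\|b\|^2/k+2\langle\varepsilon,\hat r_k-g\rangle .$$
The vector $\hat r_k-g$ is the difference of the nondecreasing vectors $\hat u_k-b$ and $u-\hat b_k$. Lemma 11 with $M=\sqrt k$ gives
$$\langle\varepsilon,\hat r_k-g\rangle\le(\|v\|+C\sqrt s)\|\hat r_k-g\|+C\sqrt{s/k}\,\big(\|u\|+\|b\|+\|\hat b_k-b\|\big).$$
Young's inequality now yields, for every $f$, the oracle inequality
$$\mathbb E\Big[\|\hat r_k-f\|^2+\frac{\|\hat b_k\|^2}k\Big]\le C\Big(\|g-f\|^2+\frac{\|u\|^2+\|b\|^2}k+s\Big).\tag{15}$$
The estimator commutes with adding constants, so we may assume $f$ is centered. Its Jordan decomposition with centered parts has $\|u\|+\|b\|\le V/2$. This proves (b). ∎

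Taking $u=b=0$ in (15) also gives
$$\mathbb E\big[\|\hat u_k\|^2+\|\hat b_k\|^2\big]\le Ck(\|f\|^2+s).\tag{16}$$

**Proof of (c), variance term.** Take $f=0$ and $M=\min(\sqrt k,n)$. Let $\mathcal Q$ consist of the intervals of size at least two among the leftmost $\lceil M\rceil$ of each generation. Then $|\mathcal Q|\ge cM\log(en/M)$. The vector $g=\sum_{I\in\mathcal Q}\varepsilon_I\chi_I$ therefore satisfies
$$\mathbb E\langle\varepsilon,g\rangle=\mathbb E\|g\|^2\ge cs .$$

Each of $\pm\chi_I$ is a nondecreasing vector plus a nonincreasing vector that is bounded by $C|I|^{-1/2}$ and vanishes to the right of $I$. If $I\in\mathcal Q$ and $\max I\ge i$, then $|I|\ge i/(4M)$. So $g=u+b$, with monotone parts satisfying
$$(\mathbb Eb_i^2)^{1/2}\le C\sigma\sum_{I\in\mathcal Q,\ \max I\ge i}|I|^{-1/2}\le C\sigma M\min\big(1,\sqrt{M/i}\big).$$
It follows that $\mathbb E\|b\|^2\le Cks$. Apply (14) to the pair $(\theta u,\theta b)$:
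$$2\langle\varepsilon,\hat r_k\rangle\ge2\theta\langle\varepsilon,g\rangle-\theta^2\|g\|^2-\theta^2\|b\|^2/k .$$
For a small absolute $\theta>0$, this gives $\mathbb E\langle\varepsilon,\hat r_k\rangle\ge c_1s$.

Now apply Lemma 11 with parameter $\Gamma\sqrt k$, where $\Gamma\ge1$. Since $\delta(\Gamma\sqrt k)\le\Gamma\delta(\sqrt k)$, inequality (16) gives
$$c_1s\le\mathbb E\langle\varepsilon,\hat r_k\rangle\le C\big(\Gamma s\,\mathbb E\|\hat r_k\|^2\big)^{1/2}+Cs/\sqrt\Gamma .$$
Choosing a large absolute $\Gamma$ proves $\mathbb E\|\hat r_k\|^2\ge cs$.

**Proof of (c), bias term.** Assume $V>0$. Take positive integers $m,h$ with $2mh\le n/4$. Let $f$ vanish except on $m$ consecutive periods in the middle half of $\{1,\dots,n\}$. Each period consists of $h$ entries $V/(4m)$ followed by $h$ entries $-V/(4m)$. Then
$$\mathrm{TV}(f)=V,\qquad\|f\|^2=\frac{V^2h}{8mn}.$$
The partial sums of $f$ are bounded by $Vh/(4m)$ and vanish outside the middle half. A monotone $p$ satisfies $|p_i|\le2\|p\|$ on the middle half. Summation by parts gives $|\langle f,p\rangle|\le8\|f\|^2\|p\|/V$. By (16),
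$$\mathbb E\langle f,\hat r_k\rangle\le C\|f\|^2\sqrt{k(\|f\|^2+s)}\,/V .$$
Hence there is an absolute $c_0\in(0,1/64]$ with the following property. If $\|f\|^2$ and $s$ are both at most $c_0V^2/k$, then $\mathbb E\langle f,\hat r_k\rangle\le\|f\|^2/2$, and so $\mathbb E\|\hat r_k-f\|^2\ge\|f\|^2/4$.

If $s>c_0V^2/k$, the variance bound already proves (c). Otherwise put $\rho=8c_0n/k$. Take $(m,h)=(1,\lfloor\rho\rfloor)$ if $\rho\ge1$, and $(m,h)=(\lceil1/\rho\rceil,1)$ if $\rho<1$. For $k\le c_0n^2/2$ we have $2mh\le n/4$, and
$$\frac{c_0V^2}{2k}\le\|f\|^2\le\frac{c_0V^2}k .$$
Thus $\mathcal R_k\ge c_0V^2/(8k)$, which completes the proof. ∎
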